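# Limit laws for the visited sites per generation and the maximal displacement of the slow random walk on a tree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We use the model of Andreoletti and Debs [AD]. Let $V$ be a branching random walk on a Galton–Watson tree with root $\phi$ and $V(\phi)=0$. Each vertex has at most $N_0$ children. The displacements are non-lattice and bounded in absolute value by $a$. With $\psi(s)=\log\mathbb E\sum_{|x|=1}e^{-sV(x)}$, assume
$$\psi(0)>0,\qquad \psi(1)=\psi'(1)=0 .$$
Put $\sigma^2=\psi''(1)$ and $v=\pi^2\sigma^2/8$.

The walk $X$ starts at $\phi$. From $x$ it jumps to the parent with weight $e^{-V(x)}$, and to a child $x'$ with weight $e^{-V(x')}$. The root has an extra, reflecting parent $\phi^*$. The walk is recurrent. Let $\mathbb P$ be the annealed law, and $\mathbb P^*$ the same law given that the tree is infinite. Let $M_n(\ell)$ be the number of vertices of generation $\ell$ visited by time $n$, and let $X_n^*=\max_{k\le n}|X_k|$.

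### Previous results

* For $\ell=(\log n)^{1+\zeta}$ with $0<\zeta<2$, the main theorem of [AD] places $\log M_n(\ell)/\log n$ between a constant smaller than $1$ and $1-o(1)$. It also bounds the annealed mean after $n$ excursions.
* Andreoletti and Chen [AC] settled the case $\zeta=1$: if $\ell\sim\gamma(\log n)^2$, then $(\log n)^3M_n(\ell)/n$ converges in probability to a positive constant. They also showed that the other scales contribute negligibly to the total range. Constrained versions of the total range are studied in [Ch, AK].
* Faraud, Hu and Shi [FHS] proved that $X_n^*\sim(\log n)^3/(3v)$, $\mathbb P^*$-almost surely.

To my knowledge, the asymptotics of $M_n(\ell)$ were not known for any $\zeta\in(0,2]\setminus\{1\}$, and no second-order term was known for $X_n^*$.

### New results

Let $S$ be the centred random walk with $S_0=0$ and $\mathbf Ef(S_1)=\mathbb E\sum_{|x|=1}e^{-V(x)}f(V(x))$. Set
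$$\Lambda(\theta)=\log\mathbf Ee^{\theta S_1}=\psi(1-\theta),\qquad I(x)=\sup_\theta(\theta x-\Lambda(\theta)),\qquad H_r=\sum_{k=0}^re^{-S_k},$$
$$\kappa=\lim_{r\to\infty}\sqrt r\,\mathbf E[1/H_r],\qquad \kappa_0=\kappa\sigma\sqrt{2\pi},\qquad \kappa_1=\frac\pi2\kappa_0,\qquad L_n=\log\frac{\sigma^2n}{4\log n}.$$
The limit $\kappa$ exists in $(0,\infty)$ by (F4) below. The constant $c$, which depends only on the law of the environment, is defined in (9).

**Theorem 1.** Under $\mathbb P^*$, the following hold for integers $\ell=\ell_n$.

(a) If $(\log n)^{1+\epsilon}\le\ell\le(\log n)^{2-\epsilon}$ for some $\epsilon>0$, then
$$\frac{M_n(\ell)}{n\,\ell^{-3/2}e^{-\ell I(\log n/\ell)}}\longrightarrow\frac\kappa2\quad\text{in probability.}$$

(b) Suppose that $\ell/(\log n)^2\to\infty$ and $3v\ell/(\log n)^3\to\varrho\in[0,1)$. Put
$$m_n=\big((L_n+c)^3-3v\ell\big)^{1/3}-c,\qquad \alpha=(1-\varrho)^{2/3}.$$
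Then
$$\frac{M_n(\ell)}{\kappa_1\,m_n^{-2}e^{m_n}}\longrightarrow\mathcal S_\alpha\quad\text{in law,}\qquad\text{where }\ \mathbb Ee^{-\lambda\mathcal S_\alpha}=e^{-\lambda^\alpha}.$$
For $\varrho=0$ this is convergence in probability to $1$. For $\varrho>0$ the limit is a one-sided stable law.

**Theorem 2.** For every $y\in\mathbb R$,
$$\mathbb P^*\big((3vX_n^*)^{1/3}-L_n-c\le y\big)\longrightarrow\exp(-e^{-y}).$$
Moreover, let $\mathcal C_t$ be the quenched probability of reaching generation $t$ before $\phi^*$, and let $D$ be the limit of the derivative martingale. Then $e^{(3vt)^{1/3}}\mathcal C_t\to e^cD$ in probability.

Together with [AC], Theorem 1 gives an exact equivalent of $M_n((\log n)^{1+\zeta})$ for every $\zeta\in(0,2)$. For example,
$$M_n\big((\log n)^{1+\zeta}\big)\sim\frac{\kappa_1\sigma^2}{4}\,\frac{n}{(\log n)^3}\,e^{-v(\log n)^{\zeta-1}}\qquad(1<\zeta<3/2).$$
It also covers the scale $(\log n)^3$. Theorem 2 shows that $X_n^*$ has second term $-v^{-1}(\log n)^2\log\log n$ and Gumbel fluctuations of order $(\log n)^2$.

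**Method.** We construct an approximate solution of the nonlinear recursion for the edge local times. It is accurate enough to be iterated $(\log n)^3$ times. Matching a travelling wave with a sine is an idea of Brunet and Derrida [BD]. The cube-root barrier and the form of the limit laws are suggested by work on branching Brownian motion with absorption [BBS, MS]. No result of those three papers is used.

## 2. Preliminaries

We use four published results.

**(F1)** The limit $D=\lim_k\sum_{|x|=k}V(x)e^{-V(x)}$ is a.s. positive on survival. It satisfies $D=\sum_{|x|=j}e^{-V(x)}D_x$, with copies $D_x$ independent of each other and of the first $j$ generations. By [BIM, Theorem 2.2], $\mathbb E[D;D\le x]=\log x+\text{const}+o(1)$ as $x\to\infty$.

**(F2)** Let $\mathsf t_i$ be the time of the $i$-th visit to $\phi^*$. Then $\mathsf t_i/(i\log i)\to4D/\sigma^2$ in $\mathbb P^*$-probability [HS]. The equivalent version for returns to $\phi$ is [AC, Proposition 1.3].

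**(F3)** If $\theta\downarrow0$ and $\theta^2k\to\infty$, then $\theta^{-1}\sum_{|x|=k}e^{-(1-\theta)V(x)-k\Lambda(\theta)}\to2D$ in $\mathbb P^*$-probability [P, Theorem 1.1(iv)].

**(F4)** Let $\mathsf U$ be uniform on $(0,1)$ and independent of $S$. Let $T=\inf\{r:H_r>1/\mathsf U\}$, so that $\mathbf P(T>r\mid S)=1/H_r$. Then, uniformly in $x\in\mathbb R$,
$$\sqrt r\,\mathbf P(T>r,\ S_r>x\sigma\sqrt r)\to\kappa e^{-x_+^2/2}.$$
This is [AGKV, Theorems 1.1 and 1.5] for the branching process in random environment with geometric offspring and associated walk $S$. Its quenched survival probability is $1/H_r$.

### Local times

Write $\mathbb P_i$ for the annealed law of the walk stopped at $\mathsf t_i$. Let $N(x)$ be the number of jumps to $x$ from its parent, with $N(\phi)=i$. Let $K(\ell)=K_i(\ell)=\#\{|x|=\ell:N(x)\ge1\}$.

Successive departures from a vertex are i.i.d. given the environment. So, given $N(x)=j$, the counts of the children $x'$ are conditionally independent Poisson variables with means $e^{V(x)-V(x')}\Gamma_j$, where $\Gamma_j$ is a Gamma$(j)$ variable. Hence $N$ is a multitype Galton–Watson process, as in [AdR]. Let $\mathcal F_k$ be generated by the tree, $V$ and $N$ up to generation $k$.

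For $u:\{1,2,\dots\}\to[0,1]$, with $u(0)=0$, define
$$\mathcal Tu(i)=1-\mathbb E_i\prod_{|x|=1}\big(1-u(N(x))\big).$$
The operator $\mathcal T$ is monotone, and $\mathcal T^t$ is given by the same formula with $|x|=t$.

Let $\xi$ have the law of $-S_1$. Let $\beta$ be the Markov chain, with kernel $Q$, that jumps from $i$ to $1+\mathrm{Poisson}(e^\xi\Gamma_{i+1})$. Size-biasing the Poisson and Gamma variables gives
$$\mathbb E_i\sum_{|x|=k}N(x)f\big(N(x_1),\dots,N(x_k)\big)=i\,\mathbf E_if(\beta_1,\dots,\beta_k),\tag{1}$$
where $x_j$ is the ancestor of $x$ in generation $j$.

Throughout, $z=\log i$ and $Z_k=\log\beta_k$. Functions of $z$ are also regarded as functions of $i$. The constants $C,c_1>0$ may change from line to line.

## 3. The chain $\beta$

Write $Z_1=z+\xi+\eta$. Given $\xi$, the variable $\beta_1-1$ is a sum of $i+1$ independent geometric variables of mean $e^\xi$. Hence $\mathbf E_i|e^\eta-1|^p\le C_pi^{-p/2}$ for all $p\ge1$. Also $\eta\ge-z-a$. Splitting according to whether $e^\eta\ge1/2$ gives
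$$\mathbf E_i|\eta|^p\le C_pi^{-p/2}.\tag{2}$$
If $Z_1>h+a+1$, then $\eta>1+h-z$. So (2) implies, for every $p$,
$$\sup_{z\le h}\mathbf E_i[Z_1^2;\,Z_1>h+a+1]=O(h^{-p}).\tag{3}$$

**Lemma 3.** There are $b\in\mathbb R$ and a bounded function $g$ such that $q(i)=z^2+2bz+g(i)$ satisfies $Qq=q+\sigma^2$.

Moreover, let $\tau_h=\inf\{k:Z_k>h\}$. For large $h$, $z\le h$ and $0\le j\le h/2$,
$$\mathbf E_i\tau_h\le Ch(1+h-z),\qquad \mathbf E_iZ_{\tau_h}\le h+C,\tag{4}$$
$$\mathbf E_i\sum_{k<\tau_h}\beta_k^{-1/3}\le Ch,\qquad \mathbf E_i\sum_{k<\tau_h}\mathbf 1_{\{|h-j-Z_k|\le1\}}\le C(1+j).\tag{5}$$

*Proof.* Let $\nu=\inf\{k\ge1:\beta_k=1\}$ and $f(i)=i^{-1/3}$. Since $\mathbf Ee^{-\xi/3}>1$, (2) gives $(Q-1)f\ge c_1f-C\mathbf 1_{[1,i_0]}$ for some $i_0$. From $[1,i_0]$ the chain jumps to $1$ with probability bounded below. So the expected time spent in $[1,i_0]$ before $\nu$ is bounded, and Dynkin's formula gives
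$$\sup_i\mathbf E_i\sum_{k<\nu}\beta_k^{-1/3}<\infty.\tag{6}$$

For $p=1,2$ put $e_p(i)=\mathbf E_i[Z_1^p-(z+\xi)^p]$, which is $O(i^{-1/3})$ by (2). By (6), the function $\hat e_p(i)=\mathbf E_i\sum_{k<\nu}e_p(\beta_k)$ is bounded. By the Markov property, $g_p=\hat e_p\mathbf 1_{\{i\ne1\}}$ satisfies
$$(Q-1)g_p=-e_p+\hat e_p(1)\mathbf 1_{\{1\}}.$$
Thus $\chi=z+g_1$ satisfies $(Q-1)\chi=\hat e_1(1)\mathbf 1_{\{1\}}$.

We have $\hat e_1(1)>0$. Otherwise $\chi(\beta_k)$ would be a supermartingale bounded below, hence convergent, whereas an irreducible chain on the positive integers is a.s. unbounded. Now take
$$b=-\frac{\hat e_2(1)}{2\hat e_1(1)},\qquad g=g_2+2bg_1.$$
Then $Qq=q+\sigma^2$.

Optional stopping for $q$, together with (3), gives
$$\sigma^2\mathbf E_i(\tau_h\wedge n)\le Ch(1+h-z)+Ch^{-1}\mathbf E_i(\tau_h\wedge n).$$
This proves the first bound in (4). The second follows from it and (3).

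Optional stopping for $\chi$ bounds the expected number of visits to $1$ before $\tau_h$ by $Ch$. With (6), this gives the first bound in (5).

For the last bound put $x=h-j$. Let $f$ be a translate of a fixed smooth convex function, with $0\le f'\le1$, vanishing on $(-\infty,x-2]$ and strictly convex on $(x-2,x+2)$. For $z\le x-2$ we have $(Q-1)f\ge0$. For $z>x-2$, Jensen's inequality and (2) give
$$(Q-1)f\ge c_1\mathbf 1_{\{|z-x|\le1\}}-Ce^{-h/4}.$$
Since $\mathbf E_if(Z_{\tau_h})\le j+C$, Dynkin's formula and (4) finish the proof. ∎

## 4. An approximate solution

### The travelling wave

Put $w(y)=1-\mathbb E\exp(-e^{-y}D)\in(0,1)$. With $k(u)=(1-e^{-u})/u$,
$$e^yw(y)=\int_0^\infty\mathbb E[D;D\le ue^y]\,(-k'(u))\,du .$$
So (F1) gives a constant $c_D$ and a continuous function $\rho$ with
$$e^yw(y)=y+c_D+\rho(y),\qquad \rho(y)\to0\quad(y\to+\infty).\tag{7}$$

Let $\mathcal Pf(y)=\mathbf Ef(y+S_1)$. For at most $N_0$ numbers $u_j\in[0,1]$, let $\Psi((u_j))=\sum u_j-1+\prod(1-u_j)$, so that $0\le\Psi\le N_0\sum u_j^2$. The fixed-point equation for $D$ gives
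$$(\mathcal P-1)\rho=R,\qquad R(y):=e^y\,\mathbb E\Psi\big((w(y+V(x)))_{|x|=1}\big),\tag{8}$$
and $0\le R(y)\le Ce^{-y/2}$ for $y\ge0$.

There is no rate in (7), so $\rho$ must be cut off with care. Write $[f]=\sum_{j\ge0}(1+j)\sup_{[j,j+1]}|f|$.

**Lemma 4.** For large $B$ there is a continuous function $\rho_B$, equal to $0$ on $(-\infty,B)$ and to $\rho$ on $(2B+1,\infty)$, such that $\sup|\rho_B|\to0$ and $[(\mathcal P-1)\rho_B]\to0$ as $B\to\infty$.

*Proof.* For $s\in[0,1]$ let $J=[B+s,2B+s]$, and let $\tau\ge0$ be the exit time of $y+S$ from $J$. Put
$$\rho^s(y)=\mathbf E[\rho(y+S_\tau);\,y+S_\tau>2B+s].$$
This function is $0$ to the left of $J$, equals $\rho$ to the right of $J$, and satisfies $\mathcal P\rho^s=\rho^s$ on $J$.

Let $\epsilon=\sup_{y\ge B-a}|\rho(y)|$, so that $|\rho^s|\le\epsilon$. By the gambler's ruin estimate, $|\rho^s|\le C\epsilon/B$ within distance $a$ of the left end of $J$. By the same estimate, (8) and Dynkin's formula, $|\rho^s-\rho|\le C\epsilon/B+CB^2e^{-B/2}$ within distance $a$ of the right end. Hence, uniformly in $s$,
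$$|(\mathcal P-1)\rho^s(y)|\le R(y)\mathbf 1_{\{y>2B\}}+o(1/B)\mathbf 1_{\{\operatorname{dist}(y,\partial J)\le a\}}.$$
Take $\rho_B=\int_0^1\rho^s\,ds$. The exit time and the exit side depend on $(y,s)$ only through $y-s$. Substituting $y-s$ as the variable of integration shows that $\rho_B$ is continuous. ∎

### The linear part

Define
$$c=c_D+b-\frac34+\frac{\mathbf E\xi^3}{6\sigma^2},\qquad \Theta_t(m)=\big((m+c)^3+3vt\big)^{1/3}-c.\tag{9}$$
Then $\Theta_t\circ\Theta_s=\Theta_{t+s}$, and
$$\Theta_t'(m)=\Big(\frac{m+c}{\Theta_t(m)+c}\Big)^2.\tag{10}$$
Write $m^+=\Theta_1(m)$, $y=m-z$ and $f_0(x)=\frac2\pi\cos\frac{\pi x}2$. Note that $2y/\pi\le mf_0(z/m)\le y$ for $0\le z\le m$.

**Lemma 5.** There are functions $\Phi_m$ with $|\Phi_m|\le Cm$ such that, uniformly for $z\le3m/2$ as $m\to\infty$,
$$Q\Phi_m(i)=e^{m-m^+}\Phi_{m^+}(i)+O(m^{-3}+m^{-2}i^{-1/3}),\tag{11}$$
and $\Phi_m(i)=mf_0(z/m)+O(1)$. Uniformly for bounded $y$, $\Phi_m(i)=y+c_D+o(1)$.

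*Proof.* Let $f_1$ solve
$$\frac{\sigma^2}2f_1''+vf_1=v(2c+1)f_0-vxf_0'-\frac{\mathbf E\xi^3}6f_0''',\qquad f_1(0)=0,\quad f_1'(0)=-\frac{\pi b}2.$$
Multiply by $f_0$ and integrate over $[0,1]$, using $\frac{\sigma^2}2f_0''=-vf_0$. This gives
$$\frac{\sigma^2}2\big(f_1(1)+b\big)=\frac{\sigma^2}4(2c+1)+\frac{\sigma^2}8-\frac{\mathbf E\xi^3}{12}.$$
By (9), $f_1(1)=c_D$.

Modify $f_0$ and $f_1$ outside $[-1,2]$ so that they are smooth and compactly supported. Set
$$F_m(z)=mf_0(z/m)+f_1(z/m),\qquad \Phi_m=F_m-\frac{\pi}{4m}g.$$
Only (11) remains to be checked.

The function $\tilde F=F_m+\frac\pi{4m}(z^2+2bz)$ satisfies $\tilde F'(0)=0$ and $|\tilde F''(z)|\le C(1+|z|)m^{-2}$ on $\mathbb R$. By (2), $Q\tilde F=\mathbf E\tilde F(z+\xi)+O(m^{-2}i^{-1/3})$. Since $\Phi_m=\tilde F-\frac\pi{4m}q$, Lemma 3 gives
$$Q\Phi_m=\mathbf EF_m(z+\xi)-\frac\pi{4m}g+O(m^{-2}i^{-1/3}).$$

We have $m^+-m=vm^{-2}-2cvm^{-3}+O(m^{-4})$. With $f_0,f_1$ evaluated at $x=z/m$, Taylor's formula gives
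$$\mathbf EF_m(z+\xi)=F_m-\frac vmf_0+\frac1{m^2}\Big(\frac{\sigma^2}2f_1''+\frac{\mathbf E\xi^3}6f_0'''\Big)+O(m^{-3}),$$
$$e^{m-m^+}F_{m^+}=F_m-\frac vmf_0+\frac v{m^2}\big((2c+1)f_0-xf_0'-f_1\big)+O(m^{-3}).$$
These agree by the equation for $f_1$. Finally, $e^{m-m^+}g/m^+=g/m+O(m^{-3})$. ∎

### Gluing

Fix $A'\ge0$ and a large $B$. With $\tilde\rho=\rho-\rho_B$, define
$$U_m(i)=e^{-y}\big(\Phi_m(i)+\tilde\rho(y)\big)\mathbf 1_{\{y\ge-A'-a-1\}},\qquad \omega_m(i)=e^{-y}(1+y).$$
Uniformly for bounded $y\ge-A'-a-1$,
$$U_m(i)=w_B(y)+o(1),\qquad w_B:=w-e^{-y}\rho_B.$$
Combine this with $\Phi_m+\tilde\rho=mf_0(z/m)+O(1)$ for $y\ge0$. For large $m$ we get $0\le U_m\le1$ and
$$C^{-1}\omega_m\le U_m\le C\omega_m\quad\text{for }z\le m,\tag{12}$$
with $C$ independent of $A'$ and $B$.

**Lemma 6.** Uniformly for $y\ge-A'$ as $m\to\infty$, we have $|\mathcal TU_m(i)-U_{m^+}(i)|\le ie^{-m}r_m(i)$, where
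$$r_m(i)=\epsilon_B(y)+o(1)\mathbf 1_{\{y\le3B\}}+O(m^{-3}+m^{-2}i^{-1/3}).$$
Here $\epsilon_B(y)=|(\mathcal P-1)\rho_B(y)|+Ce^{-y/2}\mathbf 1_{\{y\ge B-a\}}$ satisfies $[\epsilon_B]\to0$ as $B\to\infty$. The $o$ and $O$ terms may depend on $A'$ and $B$.

*Proof.* By (1),
$$e^y\mathcal TU_m(i)=\mathbf E_i\big[\Phi_m(\beta_1)+\tilde\rho(m-Z_1);\,Z_1\le m+A'+a+1\big]-e^y\,\mathbb E_i\Psi\big((U_m(N(x)))_{|x|=1}\big).$$
We compare this with $e^yU_{m^+}(i)=e^{m-m^+}\big(\Phi_{m^+}(i)+\tilde\rho(m^+-z)\big)$.

By (3) and (11), the $\Phi$ terms differ by $O(m^{-3}+m^{-2}i^{-1/3})$.

For $y>3B$, the $\tilde\rho$ terms are $O(m^{-3})$ by (3). For $y\le3B$, by (2), (8) and continuity, they differ by $R(y)-(\mathcal P-1)\rho_B(y)+o(1)$.

By (12) and $U_m\le1$, we have $U_m(j)^2\le C(je^{-m})^{3/2}$ for all $j$. Also $\mathbb E_i\sum_{|x|=1}N(x)^{3/2}\le Ci^{3/2}$. So the $\Psi$ term is at most $Ce^{-y/2}$, as is $R$. This suffices for $y\ge B-a$.

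For $y<B-a$, use that $N(x)/i\to e^{-V(x)}$ in probability and $w_B(y+V(x))=w(y+V(x))$. The $\Psi$ term then equals $R(y)+o(1)$, and it cancels the term $R(y)$ above. ∎

## 5. Iterating over $m^3$ generations

Define
$$\varphi_m(i)=ie^{-m}\,mf_0(z/m)\mathbf 1_{\{z\le m\}},\qquad \|u\|_m=\sup_{i\ge1}\frac{e^m|u(i)|}{m\,i}.$$
For bounded functions, the values at $z\ge m-O(1)$ contribute only $O(1/m)$ to this norm. We have $\|U_m-\varphi_m\|_m\to0$, and $\|e^{-d}\varphi_m-\varphi_{m+d}\|_m\to0$ for each fixed $d$.

**Proposition 7.** Consider a sequence of triples $(m,t,u)$ with $m\to\infty$, $m^2\le t=O(m^3)$, $0\le u\le1$ and $\|u-\varphi_m\|_m\to0$. Put $m_0=\Theta_t(m)$.

(i) If $m_0-\log i\to y\in\mathbb R$, then $\mathcal T^tu(i)\to w(y)$.

(ii) Eventually, $C_1^{-1}\omega_{m_0}\le\mathcal T^tu\le C_1\omega_{m_0}$ on $[1,e^{m_0}]$. The constant $C_1\ge1$ depends only on the law of the environment.

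*Proof.* Here $C$ may depend on $\sup t/m^3$, but not on the parameters $A$ and $B$.

Let $m_k=\Theta_{t-k}(m)$ for $0\le k\le t$. Choose $C_0$ so that, for large $m$, $\Phi_m\ge1$ on $\{z\le m-C_0+a+2\}$. Fix $A\ge1$ and set
$$\bar m_k=\Theta_{-k}(m_0+A+C_0),\qquad h_k=\bar m_k-C_0,\qquad \tau=\inf\{k:Z_k>h_k\}.$$
By (10), there is a constant $A'$, depending on $A$, such that $m_k\le h_k\le m_k+A'-1$ for all $k\le t$. Use this $A'$ in the definition of $U$. Let $z\le h_0=m_0+A$, and put
$$\mathcal E=ie^{-h_0}(1+h_0-z).$$

*Step 1: survival of the chain.* On $\{z\le h_k\}$ we have $\Phi_{\bar m_k}\asymp1+h_k-z$. So the error in (11) is at most $Cm^{-3}\Phi_{\bar m_k}$ there. By (3) and the choice of $C_0$, for $\log j\le h_k$,
$$\mathbf E_j[\Phi_{\bar m_{k+1}}(\beta_1);Z_1\le h_{k+1}]\le(1+Cm^{-3})e^{h_{k+1}-h_k}\Phi_{\bar m_k}(j).$$
Since $t=O(m^3)$, iteration gives
$$ie^{-h_k}\,\mathbf E_i[1+h_k-Z_k;\tau>k]\le C\mathcal E\qquad(k\le t).$$

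Let $s=\lfloor m^2\rfloor$. The barrier decreases by at most $C$ in $s$ steps. The Markov property at time $k-s$, (4) and Markov's inequality give
$$ie^{-h_k}\,\mathbf P_i(\tau>k)\le C\mathcal E/m\qquad(s\le k\le t).\tag{13}$$
There are $O(m)$ blocks of length $s$, so
$$\sum_{k\in\{0,s,2s,\dots\},\,k\le t}ie^{-h_k}\,\mathbf P_i(\tau>k)\le C\mathcal E.\tag{14}$$

*Step 2: crossing the barrier.* Let $\vartheta$ be the first generation $k$ containing a vertex with $N(x)>e^{h_k}$. By (1) and (14),
$$\mathbb P_i(\vartheta\le t)\le\sum_{k\le t}ie^{-h_k}\,\mathbf P_i(\tau=k)\le C\mathcal E.$$

*Step 3: telescoping.* Let $\Pi_k=\prod_{|x|=k}(1-U_{m_k}(N(x)))$. Then
$$\mathbb E_i[\Pi_{k+1}\mid\mathcal F_k]=\prod_{|x|=k}\big(1-\mathcal TU_{m_{k+1}}(N(x))\big).$$
Two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of their factors. Hence Lemma 6 and (1) give
$$|\mathbb E_i\Pi_{t\wedge\vartheta}-\Pi_0|\le\sum_{k<t}ie^{-m_{k+1}}\,\mathbf E_i[r_{m_{k+1}}(\beta_k);\tau>k].$$

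In the block starting at $k_0$, apply the Markov property at $k_0$, and then (4) and (5) with $h=h_{k_0}$. In this block $|m_{k+1}-h|\le C_A$. So, given $\tau>k_0$, the expected sum of the terms $r_{m_{k+1}}(\beta_k)\mathbf 1_{\{\tau>k\}}$ over the block is at most
$$C_A[\epsilon_B]+o(1)+O(m^{-3}\cdot m^2+m^{-2}\cdot m).$$
(Where $h-Z_k>h/2$, the function $\epsilon_B$ is exponentially small in $m$, and (4) suffices.) Summing over blocks with (14),
$$|\mathbb E_i\Pi_{t\wedge\vartheta}-\Pi_0|\le\big(C_A[\epsilon_B]+o(1)\big)\mathcal E.$$

*Step 4: the last generation.* On $\{\vartheta>t\}$, replace $U_m$ by $u$ in $\Pi_t$. By (1) and (13), the expected error is at most
$$\|u-U_m\|_m\;ime^{-m}\,\mathbf P_i(\tau>t)=o(\mathcal E).$$

Choose $B\ge A$ with $C_A[\epsilon_B]\le1$. Steps 2–4 show that eventually, for all $y=m_0-z\ge-A$,
$$|\mathcal T^tu(i)-U_{m_0}(i)|\le C\mathcal E=Ce^{-A}(1+A+y)e^{-y}.$$
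For bounded $y\in[-A,B)$ we have $U_{m_0}(i)=w(y)+o(1)$, so letting $A\to\infty$ proves (i). Taking $A$ large and using (12) proves (ii). ∎

## 6. The height of the visited tree

Put $\mathsf m(t)=(3vt)^{1/3}-c$.

**Proposition 8.** If $t\to\infty$ and $\mathsf m(t)-\log i\to y$, then $\mathbb P_i(K(t)=0)\to\mathbb E\exp(-e^{-y}D)$.

*Proof.* Let $u_t=\mathcal T^t1$, so that $u_t(i)=\mathbb P_i(K(t)>0)$. Call a function $u$ with values in $[0,1]$ *$m$-large* if $u\ge\omega_m/C_1$ on $[1,e^m]$, and *$m$-small* if $u\le C_1\omega_m$ there.

Let $d=\log(\pi C_1/2)$. An $m$-large function is at least $e^{-d}\varphi_m$. An $m$-small function is at most $\min(1,e^d\varphi_m+C_1ie^{-m})$. These two comparison functions satisfy the hypothesis of Proposition 7 at $m+d$ and $m-d$ respectively.

By monotonicity and Proposition 7(ii), there is $m_*$ with the following property. For $m\ge m_*$ and $s=\lceil m^3\rceil$, the operator $\mathcal T^s$ maps $m$-large functions to $\Theta_s(m+d)$-large ones, and $m$-small functions to $\Theta_s(m-d)$-small ones.

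The function $u_0$ is $m_*$-large. By recurrence $u_t\to0$ pointwise, so some $u_t$ is $m_*$-small. In each of the two cases, iterate from $m_*$ with
$$t_{j+1}-t_j=\lceil m_j^3\rceil,\qquad m_{j+1}=\Theta_{t_{j+1}-t_j}(m_j\pm d).$$
Then $u_{t_j}$ is $m_j$-large, respectively $m_j$-small. If $m_*$ is large, $m_j$ grows geometrically and $t_{j+1}=O(t_j)$. Also
$$(m_{j+1}+c)^3-(m_j+c)^3=3v(t_{j+1}-t_j)+O(m_j^2).$$
Summing gives $|m_j-\mathsf m(t_j)|\le C$.

Fix $\epsilon\in(0,1/2)$. For large $t$, take the largest $j$ with $t_j\le\epsilon t$. Then $t-t_j\asymp m_j^3$, and (10) gives
$$|\Theta_{t-t_j}(m_j\pm d)-\mathsf m(t)|\le C\epsilon^{2/3},$$
with $C$ independent of $\epsilon$. Apply Proposition 7(i) to the comparison functions for the remaining $t-t_j$ steps. All limit points of $u_t(i)$ lie between $w(y+C\epsilon^{2/3})$ and $w(y-C\epsilon^{2/3})$. Let $\epsilon\to0$. ∎

## 7. Counting vertices in deep generations

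Let $\mu_r(i)=\mathbf E_i[1/\beta_r]=\mathbb E_iK(r)/i$. One excursion hits $x$ with quenched probability $1/\sum_{k=0}^{|x|}e^{V(x_k)}$. The many-to-one formula for $V$ and time reversal of $S$ give
$$\mu_r(i)=\mathbf E\big[e^{S_r-z}\big(1-(1-e^{-S_r}/H_r)^i\big)\big].\tag{15}$$
Use $ip(1-ip)\le1-(1-p)^i\le\min(1,ip)$. For every $d\ge0$,
$$(1-e^{-d})\mathbf P(T>r,S_r>z+d)\le\mu_r(i)\le\mathbf P(T>r,S_r>z-d)+\mathbf E[e^{S_r-z};S_r\le z-d].\tag{16}$$

Let $\mathsf n_r$ be the centred normal density of variance $\sigma^2r$, with $\mathsf n_0=0$ away from the origin. Then
$$\mu_r(i)=\kappa_0\mathsf n_r(z)+o\Big(\frac1{\sqrt r+z}\Big)\qquad\text{as }\sqrt r+z\to\infty.\tag{17}$$
To see this, take $d=2\log(\sqrt r+z)$ in (16) and fix a large $A$. For $z\le A\sqrt r$, apply (F4). For $z>A\sqrt r$, use $\mathbf ES_{r\wedge T}^2=\sigma^2\mathbf E(r\wedge T)\le C\sqrt r$. It shows that $\mathbf P(T>r,S_r>z/2)\le C\sqrt r/z^2\le C/(Az)$, and $\mathsf n_r(z)$ obeys the same bound. Now let $A\to\infty$.

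The Dirichlet heat kernel on $[-1,1]$ started from $0$ is
$$p_\gamma(x)=\sum_{j\in\mathbb Z}(-1)^j\mathsf n_\gamma(x-2j)=\sum_{j\ge0}e^{-(2j+1)^2v\gamma}\cos\frac{(2j+1)\pi x}2.$$

**Lemma 9.** If $h\to\infty$ and $s/h^2\to\gamma\in(0,\infty)$, then uniformly for $z\le h$,
$$h\,\mathbf E_i[1/\beta_s;\tau_h>s]=\kappa_0p_\gamma(z/h)+o(1).$$

*Proof.* The function $J(\gamma,x)=p_\gamma(x)-\mathsf n_\gamma(x)$ extends smoothly to $[0,\infty)\times(-2,2)$. It vanishes at $\gamma=0$, is even in $x$, and solves $\partial_\gamma J=\frac{\sigma^2}2\partial_x^2J$. Cut it off smoothly outside $|x|\le3/2$, and put
$$Y_k=h\mu_{s-k}(\beta_k)+\kappa_0J\big((s-k)/h^2,Z_k/h\big).$$

The first term is a martingale. By Taylor's formula, (2) and evenness, the second has drift $O(h^{-3}+h^{-2}\beta_k^{-1/3})$ before $\tau_h$. So (4), (5) and (17) give
$$\mathbf E_iY_{s\wedge\tau_h}=Y_0+O(1/h)=\kappa_0p_\gamma(z/h)+o(1).$$
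On $\{\tau_h>s\}$ we have $Y_s=h/\beta_s$. On $\{\tau_h\le s\}$, (17) and the vanishing of $p$ at $x=1$ give $|Y_{\tau_h}|\le o(1)+C(Z_{\tau_h}-h)/h$. This has expectation $o(1)$ by (4). ∎

**Proposition 10.** Let $\varepsilon_m=m^2e^{-m}/\kappa_1$. Suppose $m\to\infty$, $\ell/m^2\to\infty$, $\ell=O(m^3)$ and $\Theta_\ell(m)-\log i\to y$. Then
$$\mathbb E_ie^{-\varepsilon_mK(\ell)}\to\mathbb E\exp(-e^{-y}D).$$

*Proof.* Let $u\equiv1-e^{-\varepsilon_m}$, so that $\mathcal T^su(i)=1-\mathbb E_ie^{-\varepsilon_mK(s)}$. Fix $\gamma\ge1$ and let $s=\lfloor\gamma m^2\rfloor$. We claim that, uniformly for $z\le m$,
$$\mathcal T^su(i)=ime^{-m}\Big(\frac2\pi p_\gamma(z/m)+o(1)\Big).\tag{18}$$

Let $K^h$ count the visited vertices of generation $s$ along whose whole ancestral line $N\le e^h$. For $h=m\pm\sqrt m$, (1) and Lemma 9 show that $\varepsilon_m\mathbb E_iK^h$ equals the right side of (18). This is also true for $h<z\le m$, because $p_\gamma(1)=0$.

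For the upper bound in (18), take $h=m+\sqrt m$. By (1), $\mathbb P_i(K(s)\ne K^h)\le ie^{-h}=o(ime^{-m})$.

For the lower bound, take $h=m-\sqrt m$ and use $1-e^{-x}\ge x-x^2$. Let $\Sigma_k$ be the sum of $N(x)$ over the vertices of generation $k$ along whose line $N\le e^h$. The counts of the children of a vertex of type $j$ have a sum with mean $j$ and variance at most $Cj^2$. Hence $\mathbb E_i\Sigma_{k+1}^2\le\mathbb E_i\Sigma_k^2+Cie^h$. Therefore
$$\varepsilon_m^2\,\mathbb E_i(K^h)^2\le C\varepsilon_m^2\,s\,ie^h=o(ime^{-m}).$$
This proves (18).

Put $m'=\Theta_s(m)=m+v\gamma+o(1)$. Since $\frac2\pi p_\gamma=e^{-v\gamma}(f_0+O(e^{-8v\gamma}))$, (18) gives
$$\limsup\|\mathcal T^su-\varphi_{m'}\|_{m'}\le Ce^{-8v\gamma}.$$
Let $\gamma\to\infty$ slowly enough that this norm tends to $0$, $s\le\ell/2$ and $m'\sim m$. Apply Proposition 7(i) to $(m',\ell-s,\mathcal T^su)$. ∎

## 8. Proofs of Theorem 1(b) and Theorem 2

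For Theorem 1(b), fix $\lambda>0$ and put
$$Y_n(i)=\exp(-\lambda\varepsilon_{m_n}K_i(\ell)),\qquad \lambda'=\lambda^\alpha.$$
We have $\lambda\varepsilon_{m_n}=\varepsilon_m$ for some $m=m_n-\log\lambda+o(1)$. By (10), $\Theta_\ell(m)=L_n-\alpha\log\lambda+o(1)$.

For Theorem 2, put
$$t=\lceil(L_n+c+y)^3/(3v)\rceil,\qquad Y_n(i)=\mathbf 1_{\{K_i(t)=0\}},\qquad \lambda'=e^{-y}.$$

In both cases $Y_n(i)$ is nonincreasing in $i$. If $i_n\sim\gamma e^{L_n}$ with $\gamma>0$, Propositions 10 and 8 give $\mathbb EY_n(i_n)\to\mathbb Ee^{-\lambda'\gamma D}$. They give the same limit when $\ell$ or $t$ is decreased by a fixed $j$.

Condition on $\mathcal F_j$. Use that $N(x)/i_n\to e^{-V(x)}$ for $|x|=j$, and the decomposition of $D$ in (F1). This yields
$$\mathbb E[Y_n(i_n);F]\to\mathbb E[e^{-\lambda'\gamma D};F]\tag{19}$$
for every event $F$ depending on the first $j$ generations of the environment. By approximation, (19) holds for all events of the environment.

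Take $F=\{d\le D<(1+\epsilon)d\}$ and $i_n^\pm=\lfloor(1+\epsilon)^{\pm2}e^{L_n}/d\rfloor$. By (F2), on $F$ and outside an event of vanishing probability,
$$K_{i_n^-}(\cdot)\le M_n(\cdot)\le K_{i_n^+}(\cdot).\tag{20}$$
Apply (19) to $i_n^\pm$, sum over $d\in(1+\epsilon)^{\mathbb Z}$, and let $\epsilon\to0$. We obtain
$$\mathbb E^*e^{-\lambda\varepsilon_{m_n}M_n(\ell)}\to e^{-\lambda^\alpha},\qquad \mathbb P^*(X_n^*<t)\to\exp(-e^{-y}).$$
These are the two limit laws.

The argument for (19) also gives $\mathbb E[(1-\mathcal C_t)^i;F]\to\mathbb E[e^{-\gamma D};F]$ whenever $t\to\infty$ and $i\sim\gamma e^{\mathsf m(t)}$. Since $\sup_{p\in[0,1]}|(1-p)^i-e^{-ip}|\to0$, the pair $(e^{\mathsf m(t)}\mathcal C_t,D)$ converges in law to $(D,D)$. This proves the last assertion of Theorem 2. ∎

## 9. Proof of Theorem 1(a)

Let $\mathbf P^\theta$ be the law under which the steps of $S$ are tilted by $e^{\theta S_1-\Lambda(\theta)}$.

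**Lemma 11.** As $\theta\downarrow0$, $\mathbf E^\theta[1/H_\infty]=\mathbf P^\theta(T=\infty)\sim\kappa_0\theta$.

*Proof.* We first show that $S_T$ has exponential tails under $\mathbf P$. We have $\min_{j\le T}S_j\ge\log\mathsf U-a$. This controls the lower tail, and gives $\mathbf E(S_{T\wedge r})_+=\mathbf E(S_{T\wedge r})_-\le C$.

For $x\ge0$, the convex-function argument of Lemma 3 then bounds by $C$ the expected number of visits to $[x,x+1)$ before $T$. Since $\mathbf P(T=j\mid S)\le e^{-S_j}/H_j$, it follows that $\mathbf P(S_T\in[x,x+1))\le Ce^{-x}$.

Let $\theta'<0$ satisfy $\Lambda(\theta')=\Lambda(\theta)$, so that $\theta+\theta'=O(\theta^2)$. As $T<\infty$ a.s. under $\mathbf P^{\theta'}$, Wald's identity gives
$$\mathbf P^\theta(T=\infty)=2-\mathbf E\big[(e^{\theta S_T}+e^{\theta'S_T})e^{-T\Lambda(\theta)}\big]=2\big(1-\mathbf Ee^{-T\Lambda(\theta)}\big)+O(\theta^2).$$
By (F4), $1-\mathbf Ee^{-\lambda T}\sim\kappa\sqrt{\pi\lambda}$ as $\lambda\downarrow0$. Finally, $\Lambda(\theta)\sim\sigma^2\theta^2/2$. ∎

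Consider $i\to\infty$ excursions, with $z^{1+\epsilon}\le\ell\le z^{2-\epsilon}$. Define $\theta$ by $\Lambda'(\theta)=z/\ell$, so that $\theta\sim z/(\sigma^2\ell)$. Write $\Lambda=\Lambda(\theta)$ and
$$k=\lceil\theta^{-2}\log^2z\rceil,\qquad \Delta=\theta^{-1}\log^3z,\qquad \mathsf N=i^{1-\theta}e^{\ell\Lambda}=ie^{-\ell I(z/\ell)}.$$
Then $k=o(\ell)$ and $\Delta=o(\sqrt\ell)$.

Call a quantity *negligible* if it is $O(z^{-p})$ for every $p$. The sum $\sum_{j\ge k}e^{-j\Lambda}$ is negligible. So is $\mathbf P^\theta(\max_{j\le k}|S_j|>\Delta)$, by Hoeffding's inequality. From (15) and $\min(1,x)\le x^{1-\theta}$,
$$\mathbb E_jK(r)\le j^{1-\theta}e^{r\Lambda}\qquad\text{for all }j,r.\tag{21}$$

*Step 1: the mean.* Uniformly for $|\log j-z|\le2\Delta$ and $r\in\{\ell-k,\ell\}$,
$$\mathbb E_jK(r)\sim\kappa\,\ell^{-1/2}j^{1-\theta}e^{r\Lambda}.\tag{22}$$

Apply (16) to $j$ with $d=\log^2z$, noting that $\theta d\to0$. Its last term is at most $e^{-(1-\theta)d}j^{-\theta}e^{r\Lambda}$. For $z'=\log j\pm d$,
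$$\mathbf P(T>r,S_r>z')=e^{r\Lambda-\theta z'}\,\mathbf E^\theta\big[H_r^{-1}e^{-\theta(S_r-z')};S_r>z'\big].$$
We have $H_k^{-1}-H_\infty^{-1}\le\sum_{l>k}e^{-\theta S_l}$, whose $\mathbf P^\theta$-mean is negligible. So we may replace $H_r^{-1}$ by $H_k^{-1}\mathbf 1_{\{|S_k|\le\Delta\}}$.

Condition on the first $k$ steps. Then $S_r-z'$ has mean $o(\sqrt\ell)$ and variance asymptotic to $\sigma^2\ell$. The function $e^{-\theta x}\mathbf 1_{\{x>0\}}$ has total variation $2$. By the Berry–Esseen theorem and $\theta\sqrt\ell\to\infty$, its conditional expectation is
$$\frac{1+o(1)}{\theta\sigma\sqrt{2\pi\ell}}+O(\ell^{-1/2}).$$
Lemma 11 now gives (22).

*Step 2: concentration.* Let $Y_j=\mathbb E_i[K(\ell)\mid\mathcal F_j]$ and $p=1/(1-\theta)\in(1,2]$. Given $\mathcal F_j$, the increment $Y_{j+1}-Y_j$ is a sum of independent centred terms, one for each vertex of generation $j$. The von Bahr–Esseen inequality, the bound $N_0$ on the number of children, and (21) give
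$$\mathbb E_i|Y_{j+1}-Y_j|^p\le Ce^{p(\ell-j)\Lambda}\,\mathbb E_i\sum_{|x|=j+1}N(x)=C(\mathsf Ne^{-j\Lambda})^p.$$
Summing the $L^p$ norms over $j\ge k$ shows that $\mathbb E_i|K(\ell)-Y_k|/\mathsf N$ is negligible.

*Step 3: generation $k$.* We compare
$$Y_k=\sum_{|x|=k}\mathbb E_{N(x)}K(\ell-k)\qquad\text{with}\qquad W=\sum_{|x|=k}e^{-(1-\theta)V(x)-k\Lambda}.$$
The quenched mean of $N(x)$ is $ie^{-V(x)}$. By (21) and Jensen's inequality, the vertices with $\max_{j\le k}|V(x_j)|>\Delta$ contribute at most $\mathbf P^\theta(\max_{j\le k}|S_j|>\Delta)$ to the mean of $Y_k/\mathsf N$. The same holds for $W$.

For any other vertex, the variable $N(x)e^{V(x)}/i$ has quenched mean $1$ and variance at most
$$\frac2i\sum_{j\le k}e^{V(x_j)}\le i^{-1/2}.$$
Here we used that the count in one excursion is geometric given that it is positive. By (21) and the Chebyshev and Cauchy–Schwarz inequalities, the vertices where this variable differs from $1$ by more than $i^{-1/8}$ also contribute negligibly to both means.

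Estimate (22) applies to all remaining vertices. Hence $Y_k/\mathsf N=(1+o(1))\kappa\ell^{-1/2}W$, up to an error that is negligible in $L^1$. By Step 2 and (F3),
$$\frac{K_i(\ell)}{\theta\,\ell^{-1/2}\,i\,e^{-\ell I(z/\ell)}}\to2\kappa D\quad\text{in }\mathbb P^*\text{-probability}.$$

If $i\sim\gamma e^{L_n}$, then $i\theta\sim\gamma n/(4\ell)$ and
$$\ell I(z/\ell)-\ell I(\log n/\ell)=O(\theta\log\log n)\to0.$$
Therefore $K_i(\ell)\big/\big(n\ell^{-3/2}e^{-\ell I(\log n/\ell)}\big)\to\kappa\gamma D/2$. The sandwich (20), in which $\gamma D$ is arbitrarily close to $1$, proves Theorem 1(a). ∎

**Remark.** Estimates (17) and (22) also give the annealed mean. For $\ell=(\log n)^{1+\zeta}$ and every $\zeta>0$,
$$\mathbb E_nK(\ell)\sim\kappa\,n\,\ell^{-1/2}e^{-\ell I(\log n/\ell)}.$$
Counting returns to $\phi$ instead of $\phi^*$ changes this by a bounded factor. For $\zeta\ge1$ this sharpens the second part of Theorem 1.1 in the arXiv version of [AD]. For $\zeta<1$ it shows that the prefactor $(\log n)^{-1}$ stated there should be $\ell^{-1/2}$.
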